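\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal D}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\title{Spectra of curved hypersurfaces lie in finitely many hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a spectral measure with piecewise smooth density on a piecewise
smooth hypersurface that has a point of nonzero Gaussian curvature. We show
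that every spectrum lies in finitely many parallel hyperplanes, and that the
density is proportional to the Jacobian of the projection onto them. In the
plane every spectrum is periodic. In particular, arc length on a curved arc
and area on a spherical cap are never spectral. The proof uses a secular
determinant defined on the fibers of the Gauss map.
\end{abstract}

\noindent\textbf{Keywords.}
Spectral measures, surface measures, Gauss map, secular determinants,
periodic spectra, tight frames.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 42B10, 42C05; Secondary 42B20, 42C15, 47B25.

\section{Introduction}\label{sec:intro}

A compactly supported probability measure $\mu$ on $\R^d$ is \emph{spectral}
if the functions
\[
 e_\lambda(x)=e^{2\pi i\lambda\cdot x},\qquad \lambda\in\Lambda,
\]
form an orthonormal basis of $L^2(\mu)$ for some set $\Lambda\subset\R^d$,
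called a \emph{spectrum}. Normalized Lebesgue measure on a set gives the
spectral sets of Fuglede \cite{fuglede}. Dutkay and Lai proved that there are
no other absolutely continuous examples \cite{dutkay-lai}, while Jorgensen and
Pedersen found fractal ones \cite{jorgensen-pedersen}. This paper concerns
measures carried by hypersurfaces.

There is an obvious source of examples. Let $v$ be a unit vector and let
$\Omega\subset v^\perp$. A \emph{lift} of $\Omega$ is the image of its
normalized Lebesgue measure under a measurable map $y\mapsto y+h(y)v$. Every
spectrum of $\Omega$ is a spectrum of each of its lifts. The problem is to
decide what other spectral measures a hypersurface can carry. Its basic case
asks whether the area measure of a curved piece can be spectral.

For flat pieces, much of the work concerns two line segments. Lai, Liu, and
Prince \cite{llp} and Kolountzakis and Wu \cite{kolountzakis-wu} studied
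uniform densities, and Wu recently treated general ones \cite{wu}.
Kolountzakis and Lai showed that arc length is not spectral on closed polygons
or on certain closed or self-intersecting smooth curves
\cite{kolountzakis-lai}. The case of a curved arc, such as a short arc of a
circle, was left open.

For curved pieces, the strongest known obstructions exclude Fourier frames.
Iosevich, Lai, Liu, and Wyman proved that the boundary of a smooth convex body
of positive curvature has no such frame \cite{illw}. Chen and Liu extended
this to hemispheres and to closed immersed hypersurfaces of nonvanishing
curvature \cite{chen-liu}. A small cap, however, does have Fourier frames
\cite{lev}, so no obstruction of this kind can apply to it.

We work in the following class. Let $d\ge2$, and let $\sigma$ denote
$(d-1)$-dimensional area. A \emph{hypersurface measure} is a probability
measure
\[
 \mu=\sum_{j=1}^J\rho_j\,\sigma|_{M_j}.
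\]
Here each \emph{piece} $M_j\subset\R^d$ is a compact embedded $C^\infty$
hypersurface, possibly with boundary and corners, $\rho_j\ge0$ is smooth up to
the boundary, and $\sigma(M_i\cap M_j)=0$ for $i\ne j$. Let $M^+$ be the set
of points that are interior to one piece, belong to no other, and have positive
density. Then $\mu(M^+)=1$. On $M^+$ we write $\rho$ for the density and $n$
for a unit normal. We call $\mu$ \emph{curved} if the Gaussian curvature is
nonzero at one point of $M^+$. Elsewhere the curvature may vanish or change
sign.

Our main result shows that one such point controls the whole measure and all
of its spectra.

\begin{theorem}\label{thm:main}
Let $\mu$ be a curved hypersurface measure with spectrum $\Lambda$. There are
a unit vector $v$ and a constant $c>0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Lambda$ lies in finitely many hyperplanes perpendicular to $v$. In each
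such hyperplane that it meets, it has a uniform density, which is a positive
rational multiple of $1/c$.
\item $\rho=c\,|n\cdot v|$ everywhere on $M^+$.
\item Suppose that $M^+$ has a nonempty open subset $W$ of nonvanishing
Gaussian curvature such that no nonempty open subset of $W$ has a nontrivial
translate in $M^+$. Then $\mu$ is a lift of a spectral set
$\Omega\subset v^\perp$, and $\Lambda$ is a translate of a spectrum of
$\Omega$.
\end{enumerate}
\end{theorem}

In the plane we obtain a necessary and sufficient condition. It is the
counterpart for curves of the periodicity theorems of Bose and Madan
\cite{bose-madan} and Iosevich and Kolountzakis \cite{ik}.

\begin{theorem}\label{thm:plane}
Let $\mu$ be a curved hypersurface measure in $\R^2$. Every spectrum of $\mu$
has the form $\Gamma+\Z u$, with $\Gamma$ finite and $u\ne0$. The measure
$\mu$ is spectral if and only if, for some such $\Gamma$ and $u$,
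\begin{enumerate}[label=\textup{(\roman*)}]
\item the map $x\mapsto u\cdot x\bmod1$ sends $\mu$ to Lebesgue measure on
$\R/\Z$;
\item almost every conditional measure of this map is uniform on a set $X$ of
$|\Gamma|$ points for which the matrix
$(e^{2\pi i\gamma\cdot x})_{\gamma\in\Gamma,\,x\in X}$ has orthogonal rows.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $\mu$ be a curved hypersurface measure.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu$ is a normalized area measure, it is not spectral.
\item If $\mu$ is carried by the boundary of a convex body, it is spectral if
and only if it is a lift of a spectral set.
\item If $d=2$ and $M^+$ is connected, $\mu$ is spectral if and only if it is
a lift of an interval.
\item If $d\ge3$ and $M^+$ is an open spherical cap, $\mu$ is not spectral,
whatever its density.
\end{enumerate}
\end{corollary}

Part (i) is the analogue for surfaces of the theorem of Iosevich, Katz, and Tao
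on convex bodies with a point of curvature \cite{ikt}. In
Theorem~\ref{thm:tight} we also prove a local form of it for tight frames.

\paragraph{Contributions and earlier methods.}
Our strategy comes from Shi's proof of Fuglede's conjecture for three intervals
\cite{shi}, which builds on the operator approach of
\cite{fuglede,dutkay-jorgensen}. There a spectrum defines a self-adjoint
derivative, and a finite matrix coupling the endpoints encodes that derivative.
The spectrum is the zero set of a secular determinant. The kernel vectors have
entries of modulus one, which forces identities among the diagonal cofactors
and hence rigidity.

The new point here is that such a matrix exists for a singular measure in any
dimension. We differentiate transversally to the hypersurface, and the fibers
of the Gauss map take the place of the endpoints. Stationary phase was used in
\cite{illw,chen-liu} to show that the frequencies of a frame are sparse in
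normal directions. For an orthonormal basis we find a cone of normal
directions that contains only finitely many frequencies. The planar theorem
also uses the spectral gap argument of \cite{ik}.

\paragraph{Outline of the proof.}
The argument runs as follows:
\[
 \Lambda\longrightarrow H\longrightarrow B\longrightarrow F
 \longrightarrow\text{hyperplanes}
 \longrightarrow\text{equal cofactors}
 \longrightarrow\text{periodicity}.
\]
Over a generic set of normal directions, the hypersurface consists of finitely
many sheets. A test function on these sheets has a rapidly convergent expansion
in the basis, and so extends smoothly to $\R^d$. Let $H$ be the derivative of
this extension in a transversal direction. Green's formula shows that $H$ is a
first-order differential operator whose zero-order part is a matrix $B$
coupling points with parallel tangent planes. The eigenvalue equation for
$e_\lambda$ becomes a matrix equation, affine in $\lambda$, with determinant
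$F$. Its kernel vector is unimodular, and this confines $\Lambda$ to finitely
many hyperplanes. Equality of the diagonal cofactors then determines how
$\Lambda$ is shared among them.

\paragraph{Plan of the paper.}
Section~\ref{sec:notation} collects notation, and Section~\ref{sec:cone}
selects the sheets. The matrix $B$ and the secular determinant are constructed
in Section~\ref{sec:operator}, and the cofactors are compared in
Section~\ref{sec:cofactor}. Theorem~\ref{thm:main} and its corollary are proved
in Section~\ref{sec:completion}, and Theorem~\ref{thm:plane} in
Section~\ref{sec:plane}. Section~\ref{sec:extensions} treats tight frames and
discusses the hypotheses.

\section{Notation and preliminaries}\label{sec:notation}

Put $k=d-1$ and $e(s)=e^{2\pi is}$. We write
\[
 \widehat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x),
 \qquad
 c_\lambda(f)=\ip{f}{e_\lambda}=\int f\,\overline{e_\lambda}\,d\mu .
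\]
In Sections~\ref{sec:cone}--\ref{sec:plane}, $\mu$ is a curved hypersurface
measure with spectrum $\Lambda$. Thus $\widehat\mu(\lambda-\lambda')=0$ for
distinct $\lambda,\lambda'\in\Lambda$. Since $\widehat\mu$ has no zero near the
origin, $\Lambda$ is uniformly discrete. A \emph{limit direction} of $\Lambda$
is a limit of vectors $\lambda_m/|\lambda_m|$ with $\lambda_m\in\Lambda$ and
$|\lambda_m|\to\infty$.

A piece is covered by charts
$\Phi\bigl(O\cap([0,\infty)^r\times\R^{k-r})\bigr)$, where $\Phi$ is a smooth
embedding of an open set $O\subset\R^k$. The \emph{faces} of a chart are the
manifolds $\Phi(\{s\in O:s_l=0\text{ for }l\in I\})$ with
$I\subset\{1,\dots,r\}$. The choice $I=\emptyset$ is allowed.

We use two standard facts about $\int_{\R^j}a(s)e(R\psi(s))\,ds$, where
$a\in C_c^\infty$ and $\psi$ is smooth and real \cite[Section~7.7]{hormander}.
If $\psi$ has no critical point on $\supp a$, the integral is $O(R^{-m})$ for
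every $m$. If it has exactly one, say $s_0$, and $s_0$ is nondegenerate, the
integral is
\[
 R^{-j/2}\bigl(\kappa\,a(s_0)\,e(R\psi(s_0))+O(R^{-1})\bigr),
\]
where $\kappa\ne0$ depends continuously on the Hessian at $s_0$. Both
estimates are locally uniform in smooth parameters.

\section{A cone of normal directions}\label{sec:cone}

The aim of this section is to find a part of $M^+$ whose normals stay away from
the directions of $\Lambda$. Fix a nonempty open set $W\subset M^+$ of
nonvanishing Gaussian curvature. For Theorem~\ref{thm:main}(iii), take the set
given there.

\begin{lemma}\label{lem:sheets}
There are a nonempty connected open set $\U$ of unit vectors, an integer
$N\ge1$, and diffeomorphisms $x_i$ from $\U$ onto disjoint open sets
$S_i\subset M^+$, $1\le i\le N$, such that $S_1\subset W$ and the following
hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\theta\in\U$, the points of $M^+$ at which $\theta$ is normal are
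exactly $x_1(\theta),\dots,x_N(\theta)$. The Gaussian curvature is nonzero at
these points.
\item There are continuous nonvanishing functions $\alpha_i$ on $\U$ such that,
locally uniformly in $\theta\in\U$,
\begin{equation}\label{eq:asymptotic}
 R^{k/2}\,\widehat\mu(R\theta)
 =\sum_{i=1}^N\alpha_i(\theta)\,e\bigl(-R\theta\cdot x_i(\theta)\bigr)+o(1)
 \qquad(R\to\infty).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Cover the pieces by compact parts of finitely many charts. Discard a unit
vector $\theta$ if, at a point of one of these compact parts,
\begin{enumerate}[label=(\alph*)]
\item the restriction of $\theta\cdot x$ to a face has a degenerate critical
point; or
\item $\theta$ is normal to a face, and the point lies on a smaller face of it;
or
\item $\theta$ is normal to the piece, and the point lies on another piece.
\end{enumerate}
The discarded vectors form a compact set. It has measure zero in the sphere.
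Indeed, the vectors in (a) are critical values of the natural map from the unit
normal bundle of the face to the sphere, so Sard's theorem applies. Those in
(b) lie in smooth images of manifolds of dimension less than $k$. Those in (c)
lie in the Gauss image of a null set.

The Gauss image of $W$ is open, so it contains a vector $\theta_0$ that was not
discarded. The points of the pieces at which $\theta_0$ is normal are interior,
belong to one piece only, and have nonzero Gaussian curvature. By compactness
they are finite in number. For $\theta$ near $\theta_0$, all points with normal
$\theta$ are therefore given by local inverses $x_i(\theta)$ of the Gauss map.

Split $\widehat\mu(R\theta)$ by a fine partition of unity. Consider the part
near a point at which exactly $r$ of the boundary coordinates, say
$s_1,\dots,s_r$, vanish, and let $E$ be the face that they define. If
$\theta_0$ is not normal to $E$ at the point, the phase is nonstationary along
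$E$, and this part decays rapidly. Suppose that $\theta_0$ is normal to $E$ and
$r\ge1$. By (b), each derivative $\partial_{s_l}(\theta_0\cdot\Phi)$, $l\le r$,
is nonzero. Repeated integration by parts in $s_1,\dots,s_r$ leaves an error
$O(R^{-k})$ and finitely many integrals over $E$, each with a factor
$O(R^{-r})$. By (a), those integrals are $O(R^{-(k-r)/2})$. This part is thus
$O(R^{-(k+1)/2})$. If $r=0$, stationary phase gives one term of
\eqref{eq:asymptotic}, with coefficient a nonzero multiple of the density. All
these estimates are uniform for $\theta$ near $\theta_0$.

Finally, pass to a connected open set $\U$ of such $\theta$ on which the density
at each $x_i(\theta)$ is either positive throughout or zero throughout. Delete
the maps of the second kind.
\end{proof}

We call $S_1,\dots,S_N$ the \emph{sheets}. The lemma remains true when $\U$ is
replaced by a nonempty connected open subset, and we do this whenever
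convenient. The vector
\[
 \mathbf e_\lambda(\theta)
 =\bigl(e_\lambda(x_1(\theta)),\dots,e_\lambda(x_N(\theta))\bigr)^{\mathsf T}
\]
plays the role of the vector of endpoint values in \cite{shi}.

\begin{lemma}\label{lem:empty-cone}
After shrinking $\U$, no vector of $\U\cup(-\U)$ is a limit direction of
$\Lambda$.
\end{lemma}

\begin{proof}
The limit directions form a closed set. If the lemma fails, then $\theta$ or
$-\theta$ is a limit direction for every $\theta\in\U$.

Put $h_i(\xi)=\xi\cdot x_i(\xi/|\xi|)$ on the cone over $\U$. Since $\xi$ is
normal at $x_i(\xi/|\xi|)$, we have $\nabla h_i(\xi)=x_i(\xi/|\xi|)$. Suppose
that $\lambda_m\in\Lambda$ tends to infinity with limit direction $\theta$. For
fixed $\lambda\in\Lambda$,
\[
 h_i(\lambda_m-\lambda)=h_i(\lambda_m)-\lambda\cdot x_i(\theta)+o(1).
\]
Pass to a subsequence along which each $e(-h_i(\lambda_m))$ converges, say to
$\omega_i$. As $\widehat\mu(\lambda_m-\lambda)=0$ for large $m$, formula
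\eqref{eq:asymptotic} gives
\[
 \sum_{i=1}^N\alpha_i(\theta)\,\omega_i\,e_\lambda(x_i(\theta))=0
 \qquad\text{for every }\lambda\in\Lambda .
\]
The coefficients are nonzero and independent of $\lambda$. If $-\theta$ is a
limit direction, we use $\widehat\mu(\lambda-\lambda_m)=0$ and take complex
conjugates. In both cases the vectors $\mathbf e_\lambda(\theta)$,
$\lambda\in\Lambda$, span a proper subspace of $\C^N$.

Since $\Lambda$ is countable, the projection onto the orthogonal complement of
this subspace is measurable in $\theta$. Applying it to a suitable coordinate
vector and truncating, we obtain a bounded, compactly supported function
$g:\U\to\C^N$, not almost everywhere zero, with
$g(\theta)\perp\mathbf e_\lambda(\theta)$ for all $\lambda$ and $\theta$. In
the coordinate $\theta$, the measure $\mu$ has a smooth positive density
$\beta_i$ on $S_i$. Set $f(x_i(\theta))=g_i(\theta)/\beta_i(\theta)$, and $f=0$
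off the sheets. Then $f$ is a nonzero element of $L^2(\mu)$ orthogonal to every
$e_\lambda$. This contradicts completeness.
\end{proof}

\section{The transversal derivative and its coupling matrix}\label{sec:operator}

\subsection{Derivatives defined by the spectrum}

For $v\in\R^d$, let $A_v$ be the self-adjoint operator
\[
 A_vf=\sum_{\lambda\in\Lambda}(v\cdot\lambda)\,c_\lambda(f)\,e_\lambda,
\]
defined whenever the series converges in $L^2(\mu)$. Let $\T$ be the space of
smooth functions with compact support in $S_1\cup\dots\cup S_N$, extended by
zero to $M^+$.

\begin{lemma}\label{lem:extension}
For $f\in\T$, the series
$\widetilde f=\sum_\lambda c_\lambda(f)e_\lambda$ defines a smooth function on
$\R^d$ that equals $f$ at every point of $M^+$. Moreover, $f$ lies in the domain
of every $A_v$, and $A_vf=(2\pi i)^{-1}\partial_v\widetilde f$ on $M^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:empty-cone} and compactness, there is $\varepsilon>0$ such
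that, for all but finitely many $\lambda\in\Lambda$, the tangential component
of $\lambda$ has length at least $\varepsilon|\lambda|$ throughout $\supp f$.
Hence $c_\lambda(f)=O(|\lambda|^{-m})$ for every $m$. As $\Lambda$ is uniformly
discrete, the series and all its termwise derivatives converge uniformly. Its
sum equals $f$ almost everywhere with respect to $\mu$. Both functions are
continuous on $M^+$, where the density is positive, so they agree everywhere on
$M^+$.
\end{proof}

\subsection{Coupling along the fibers of the Gauss map}

Choose orthonormal coordinates $x=(y,z)\in\R^k\times\R$ in which every vector of
$\U$ has positive last coordinate. Write $\lambda=(t,\eta)$ accordingly. After
shrinking $\U$, each sheet is a graph $z=\gamma_i(y)$, on which
$d\mu=w_i(y)\,dy$ with $w_i$ smooth and positive. Let $w$ be the function equal
to $w_i$ on $S_i$.

The slope $p=\nabla\gamma_i(y)$ is determined by the normal $\theta$, which is
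parallel to $(-p,1)$. Thus $p$ is a common coordinate on all sheets, ranging
over a connected open set $U\subset\R^k$. We now write $x_i(p)$ and
$\mathbf e_\lambda(p)$, and put $f_i(p)=f(x_i(p))$. The Hessian $G_i$ of
$\gamma_i$ is invertible, and $\nabla_y=G_i\nabla_p$ on $S_i$.

Let $D=(D_1,\dots,D_k)=(2\pi i)^{-1}\nabla_y$ denote differentiation along
$M^+$, wherever $y$ is a local coordinate. Let $P_1,\dots,P_k$ and $H$ be the
operators $A_v$ for the coordinate directions $y_1,\dots,y_k$ and $z$.

\begin{proposition}\label{prop:coupling}
Put $a_i=G_i^{-1}\nabla_y\log w_i$. There is a smooth $N\times N$ matrix
function $B$ on $U$ such that, for every $f\in\T$, the function $Hf$ vanishes
on $M^+$ off the sheets and
\begin{equation}\label{eq:H}
 (Hf)_i=a_i\cdot Df_i+\sum_{j=1}^NB_{ij}f_j .
\end{equation}
Furthermore, $P_l=D_l-p_lH$ on $\T$. In particular, $H$ and $P_l$ map $\T$ into
itself.
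\end{proposition}

\begin{proof}
On the sheets, $D_le_\lambda=(t_l+\eta p_l)e_\lambda$. Integration by parts
gives
\[
 t_l\,c_\lambda(f)+\eta\,c_\lambda(p_lf)=c_\lambda\bigl(w^{-1}D_l(wf)\bigr).
\]
There are no boundary terms, since $f$ has compact support. By
Lemma~\ref{lem:extension}, it follows that
\begin{equation}\label{eq:green}
 P_lf+H(p_lf)=D_lf+(D_l\log w)f
\end{equation}
at every point of $M^+$. The right side is understood to be zero off the
sheets.

Fix $x\in M^+$. If the $z$-direction is tangent at $x$, then $x$ is not on a
sheet. Hence $\widetilde f$ vanishes on $M^+$ near $x$, and $Hf(x)=0$.
Otherwise the normal at $x$ is parallel to $(-q,1)$ for some $q\in\R^k$.
Differentiating the identity $\widetilde f=f$ along $M^+$, we get
\begin{equation}\label{eq:chain}
 P_lf(x)+q_l\,Hf(x)=D_lf(x).
\end{equation}
Subtraction from \eqref{eq:green} yields
\begin{equation}\label{eq:commutator}
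 H\bigl((p_l-q_l)f\bigr)(x)=\bigl((D_l\log w)f\bigr)(x)
 \qquad(f\in\T,\ 1\le l\le k).
\end{equation}

Suppose that $x$ is not on a sheet. Then $q\notin U$, by
Lemma~\ref{lem:sheets}(i). Every $f\in\T$ is the sum of the functions
$(p_l-q_l)g_l$, where $g_l=(p_l-q_l)f/|p-q|^2\in\T$. So \eqref{eq:commutator}
gives $Hf(x)=0$.

Suppose that $x=x_i(q)$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $q$,
and let $\chi^{(j)}\in\T$ equal $\chi(p)$ on $S_j$ and zero elsewhere. Taylor's
formula near $q$, combined with the preceding division away from $q$, gives
\[
 f=\sum_{j=1}^Nf_j(q)\chi^{(j)}+\sum_{l=1}^k(p_l-q_l)g_l,
 \qquad g_l\in\T,\quad g_l(x)=\partial_{p_l}f_i(q).
\]
By \eqref{eq:commutator},
\[
 Hf(x)=\sum_{j=1}^N(H\chi^{(j)})(x_i(q))\,f_j(q)
       +(D\log w_i)\cdot\nabla_pf_i(q).
\]
Since $G_i$ is symmetric, the last term is $a_i\cdot Df_i$. This proves
\eqref{eq:H} with $B_{ij}(q)=(H\chi^{(j)})(x_i(q))$. One $\chi$ serves for all
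nearby $q$, so $B$ is smooth. The formula for $P_l$ follows from
\eqref{eq:chain} on the sheets. Off the sheets, $P_lf=0$ by \eqref{eq:green}.
\end{proof}

\subsection{The secular determinant}

Define real vectors $v_i(p)=(-a_i,\,1-a_i\cdot p)\in\R^d$. They are nonzero,
since $v_i(p)\cdot(-p,1)=1$. The \emph{secular matrix} and the \emph{secular
determinant} are
\[
 Q_p(\lambda)=\diag\bigl(v_1(p)\cdot\lambda,\dots,v_N(p)\cdot\lambda\bigr)-B(p),
 \qquad F_p(\lambda)=\det Q_p(\lambda).
\]

\begin{proposition}\label{prop:secular}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q_p(\lambda)\,\mathbf e_\lambda(p)=0$ for all $\lambda\in\Lambda$ and
$p\in U$.
\item The vectors $v$ for which $v\cdot\lambda$ is bounded on $\Lambda$ form a
line. This line contains every $v_i(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\in\T$, and let $\chi(p)$ be a cutoff equal to $1$ near the supports of
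all the $f_i$. By Proposition~\ref{prop:coupling}, $Hf$ is supported where
$\chi=1$. As $H$ is self-adjoint and $He_\lambda=\eta e_\lambda$,
\[
 \ip{f}{\eta e_\lambda}=\ip{Hf}{e_\lambda}=\ip{Hf}{\chi e_\lambda}
 =\ip{f}{H(\chi e_\lambda)}.
\]
Apply \eqref{eq:H} to $\chi e_\lambda$. Since $f$ is arbitrary, we obtain
\[
 \eta\,e_\lambda(x_i(p))
 =a_i\cdot(t+\eta p)\,e_\lambda(x_i(p))+\sum_jB_{ij}(p)\,e_\lambda(x_j(p)),
\]
which is (i).

The entries of $\mathbf e_\lambda(p)$ have modulus one. Hence (i) gives
\[
 |v_i(p)\cdot\lambda|\le\sum_j|B_{ij}(p)|\qquad(\lambda\in\Lambda).
\]
Conversely, let $v=(v',v'')\in\R^k\times\R$ be such that $v\cdot\lambda$ is
bounded on $\Lambda$. Then $A_v$ is a bounded operator. On $\T$ it equals
$v'\cdot D+sH$, where $s=v''-v'\cdot p$. Its first-order part on $S_i$ is
$(v'+sa_i)\cdot D$. Testing on $\varphi(y)e(\xi\cdot y)$ with $|\xi|\to\infty$
shows that $v'+sa_i=0$ identically. Therefore
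$v''=s+v'\cdot p=s(1-a_i\cdot p)$, and $v=s\,v_i(p)$. This proves (ii).
\end{proof}

Let $v$ be a unit vector spanning this line. It is perpendicular to no vector
of the connected set $\U$, so we may assume that $v\cdot\theta>0$ on $\U$. The
line depends only on $\Lambda$, while the construction above applies in any
orthonormal coordinates in which $\U$ has positive last coordinate. \emph{From
now on we take the $z$-axis in the direction of $v$.}

In these coordinates Proposition~\ref{prop:secular}(ii) says that $a_i=0$.
Consequently each $w_i$ is constant, $H$ acts on $\T$ as multiplication by $B$,
and
\[
 F_p(\lambda)=\det\bigl(\eta I-B(p)\bigr).
\]
By Proposition~\ref{prop:secular}(i), the set
\[
 T=\{v\cdot\lambda:\lambda\in\Lambda\}
\]
has at most $N$ elements. We write
\begin{equation}\label{eq:layers}
 \Lambda=\bigcup_{\eta\in T}\Lambda_\eta\times\{\eta\},
 \qquad \emptyset\ne\Lambda_\eta\subset\R^k .
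\end{equation}

\section{Cofactor identities and densities}\label{sec:cofactor}

We next show that $B$ couples only sheets that are translates of one another.
We then read off the densities of the sets $\Lambda_\eta$ from $B$.

\begin{lemma}\label{lem:translates}
The matrix $B$ is constant. If $B_{ij}\ne0$, then $x_i(p)-x_j(p)$ is independent
of $p$.
\end{lemma}

\begin{proof}
The operators $P_l$ and $H$ preserve $\T$ and commute there, because they are
diagonal in the same basis. Since $P_l=D_l-p_lB$, the operator $D_l$ commutes
with $B$ on $\T$. For $f$ supported on $S_j$, the $i$th component of this
relation is
\[
 G_i\nabla_p(B_{ij}f_j)=B_{ij}\,G_j\nabla_pf_j .
\]
The value and the gradient of $f_j$ at a point are arbitrary. Hence
$\nabla_pB_{ij}=0$ and $B_{ij}(G_i-G_j)=0$. On $S_i$ we have $dy=G_i^{-1}dp$
and $dz=p\cdot dy$. Thus $G_i=G_j$ implies that $x_i$ and $x_j$ have the same
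differential.
\end{proof}

Put $F(\zeta)=\det(\zeta I-B)$, and let $C_i(\zeta)$ be the $i$th diagonal
cofactor of $\zeta I-B$. Write $\delta_{\Lambda_\eta}$ for counting measure on
$\Lambda_\eta$.

\begin{proposition}\label{prop:cofactor}
The constants $w_i$ have a common value $c$. There are numbers $r_\eta>0$,
$\eta\in T$, with sum $1$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The Fourier transform of $\delta_{\Lambda_\eta}$ equals
$(r_\eta/c)\delta_0$ near the origin, and $\Lambda_\eta$ has uniform density
$r_\eta/c$.
\item For all $\zeta\in\C\setminus T$,
\[
 C_1(\zeta)=\dots=C_N(\zeta)=F(\zeta)\sum_{\eta\in T}\frac{r_\eta}{\zeta-\eta}.
\]
\item If exactly $m$ of the sheets are translates of $S_1$, counting $S_1$
itself, then every $mr_\eta$ is an integer. In particular, $|T|\le m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $H$ has finite spectrum $T$. Its spectral projection $\Pi_\eta$ is
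therefore a polynomial in $H$, and acts on $\T$ as the same polynomial $E_\eta$
in $B$. The matrices $E_\eta$ are idempotent, their sum is $I$, and
$BE_\eta=\eta E_\eta$.

Let $V_i\subset\R^k$ be the domain of $\gamma_i$. For
$\varphi\in C_c^\infty(V_i)$, let $f$ equal $w_i^{-1}\varphi(y)e(\eta z)$ on
$S_i$ and zero elsewhere. Then $c_{(t,\eta)}(f)=\widehat\varphi(t)$. Computing
$\ip{\Pi_\eta f}{f}$ first in the basis and then on the sheets, we find
\begin{equation}\label{eq:local-parseval}
 \sum_{t\in\Lambda_\eta}|\widehat\varphi(t)|^2
 =\frac{(E_\eta)_{ii}}{w_i}\int|\varphi|^2\,dy .
\end{equation}
Polarize this identity, and let one of the two functions run through an
approximate identity at a point of $V_i$. It follows that
\[
 \sum_{t\in\Lambda_\eta}\widehat g(t)=\frac{(E_\eta)_{ii}}{w_i}\,g(0)
\]
for every smooth $g$ supported sufficiently near the origin. The left side does
not involve $i$. Hence $d_\eta=(E_\eta)_{ii}/w_i$ is independent of $i$. It is
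positive by \eqref{eq:local-parseval}, because $\Lambda_\eta\ne\emptyset$.

Summing over $\eta$ gives $w_i^{-1}=\sum_\eta d_\eta$. So the $w_i$ have a
common value $c$, and
\begin{equation}\label{eq:diagonal}
 (E_\eta)_{ii}=cd_\eta=:r_\eta\qquad(1\le i\le N).
\end{equation}
Replacing $\varphi$ by $\varphi(y)e(\xi\cdot y)$ in \eqref{eq:local-parseval}
gives $\sum_t|\widehat\varphi(t-\xi)|^2=d_\eta\|\varphi\|_2^2$ for all $\xi$.
Integrate over a ball of radius $R$. As $\widehat\varphi$ decays rapidly and
$\Lambda_\eta$ is uniformly discrete, the number of points of $\Lambda_\eta$ in
the ball is $d_\eta$ times its volume, up to $o(R^k)$, uniformly in the center.
This proves (i).

By Cramer's rule, $C_i/F$ is the $i$th diagonal entry of
$(\zeta I-B)^{-1}=\sum_\eta E_\eta/(\zeta-\eta)$. Thus (ii) is equivalent to
\eqref{eq:diagonal}.

By Lemma~\ref{lem:translates}, the translates of $S_1$ index a diagonal block
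of $B$ that is not coupled to the other indices. The corresponding block of
$E_\eta$ is idempotent. Its trace $mr_\eta$ is therefore an integer, and (iii)
follows.
\end{proof}

\section{Completion in arbitrary dimension}\label{sec:completion}

So far the density of $\mu$ has been determined only on the sheets. The
structure of $\Lambda$ now determines it everywhere.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from \eqref{eq:layers} and Proposition~\ref{prop:cofactor}.

For (ii), let $\pi(y,z)=y$. Given $f\in L^2(\mu)$, let $\nu_\eta$ be the image
under $\pi$ of the complex measure $f\,e(-\eta z)\,\mu$. Parseval's identity for
$f\,e(\xi\cdot y)$ reads
\[
 \|f\|^2=\sum_{\eta\in T}\ \sum_{t\in\Lambda_\eta}|\widehat{\nu_\eta}(t-\xi)|^2 .
\]
Averaging over the ball $\{|\xi|\le R\}$ turns the inner sum into
\[
 \int|\widehat{\nu_\eta}(s)|^2\,
 \frac{\#\{t\in\Lambda_\eta:|t-s|\le R\}}{|\{|\xi|\le R\}|}\,ds .
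\]
The quotient tends to $r_\eta/c>0$ uniformly in $s$. Hence each $\nu_\eta$ has a
density in $L^2(\R^k)$, and
\begin{equation}\label{eq:global}
 \|f\|^2=\frac1c\sum_{\eta\in T}r_\eta\,\|\nu_\eta\|_{L^2(\R^k)}^2 .
\end{equation}

Let $Z=\{x\in M^+:n\cdot v=0\}$. By Sard's theorem, $\pi(Z)$ is a null set. When
$f$ is the indicator of $Z$, each $\nu_\eta$ is thus both singular and
absolutely continuous, and so is zero. By \eqref{eq:global}, $\mu(Z)=0$.

Near a point of $M^+\setminus Z$, the hypersurface is a graph on which
$d\mu=w\,dy$, with $w=\rho/|n\cdot v|$. For bounded $f$ supported there,
\eqref{eq:global} becomes
\[
 \int|f|^2w\,dy=\frac1c\int|f|^2w^2\,dy .
\]
So $w=c$. This proves (ii) on the dense set $M^+\setminus Z$, and by continuity
on all of $M^+$.

Under the hypothesis of (iii), no other sheet is a translate of $S_1$. By
Proposition~\ref{prop:cofactor}(iii), $T$ is a single point. Translate
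$\Lambda$ so that $T=\{0\}$. Every $e_\lambda$ is now a function of $y$ alone.
By completeness, the same holds almost everywhere for the coordinate $z$. Thus
$\mu$ is carried by the graph of a measurable function. By (ii), $\pi$ maps
$\mu$ to $c$ times Lebesgue measure on a set $\Omega$. Hence $\mu$ is a lift of
$\Omega$, and $\Lambda$ is a spectrum of $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Lifts of spectral sets are spectral, so we may assume throughout that $\mu$ is
spectral.

(i) By Theorem~\ref{thm:main}(ii), $|n\cdot v|$ would be constant on $M^+$. This
is impossible, because the normals fill an open subset of the sphere.

(ii) A point of nonzero Gaussian curvature is the only point of the convex body
on its supporting hyperplane. A translate of a neighborhood of this point that
also lies on the boundary bends in the same direction. It therefore has the
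same outer normal at the translated point, and hence the same supporting
hyperplane. So the translation is trivial, and Theorem~\ref{thm:main}(iii)
applies.

(iii) By Theorem~\ref{thm:main}(ii), $n\cdot v$ never vanishes on the connected
curve $M^+$. Hence $\pi$ maps $M^+$ bijectively onto an interval, and
$d\mu=c\,dy$.

(iv) By (ii), $\mu$ is a lift of the spectral set $\pi(M^+)$. Since
$n\cdot v\ne0$ on the cap, the cap lies in a hemisphere centered at $v$ or
$-v$. Thus $\pi(M^+)$ is the region bounded by the projection of the rim, which
is an ellipsoid. But a ball of dimension at least two is not spectral
\cite{ikp}, and spectrality is affinely invariant.
\end{proof}

\section{Periodicity for plane curves}\label{sec:plane}

The next lemma is due to Iosevich and Kolountzakis \cite{ik}. We recall their
short argument.

\begin{lemma}\label{lem:gap}
Let $L=\{t_j:j\in\Z\}\subset\R$ be increasing, with only finitely many distinct
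gaps $t_{j+1}-t_j$. If the Fourier transform of $\delta_L$ vanishes on a
nonempty open interval, then $L$ is periodic.
\end{lemma}

\begin{proof}
Consider all two-sided sequences of these gaps whose point set, normalized by
$t_0=0$, has Fourier transform vanishing on the given interval. They form a
compact shift-invariant set. If two of them agree on a half-line, then after a
translation the difference of their counting measures is supported on a
half-line. Its Fourier transform is the boundary value of a function
holomorphic in a half-plane and vanishes on an interval, so it is zero. By
compactness, there is $m$ such that any $m$ consecutive gaps determine both the
next gap and the preceding one. Some block of length $m$ repeats, and
periodicity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\Lambda$ be a spectrum, written as in \eqref{eq:layers}. Each
$\Lambda_\eta\subset\R$ has positive uniform density, so its gaps are bounded.
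They are zeros of the entire function $t\mapsto\widehat\mu(t,0)$, which equals
$1$ at the origin. Hence they take finitely many values. By
Proposition~\ref{prop:cofactor}(i) and Lemma~\ref{lem:gap}, $\Lambda_\eta$ has a
period $\tau_\eta>0$.

One period contains $\tau_\eta r_\eta/c$ points. Since $r_\eta$ is rational,
$\tau_\eta$ is a rational multiple of $c$. The finitely many sets
$\Lambda_\eta$ therefore have a common period $\tau$. Thus
$\Lambda=\Gamma+\Z u$, where $u=(\tau,0)$ and $\Gamma$ is a finite set whose
elements are distinct modulo $\Z u$.

The remaining assertion follows from the usual fiber argument; compare
\cite{pedersen}. Orthonormality of the functions $e_{ju}$, $j\in\Z$, is
equivalent to condition (i). Assume it, and write $\mu=\int_0^1\mu_s\,ds$ for
the disintegration. Then
\[
 \ip{e_{\gamma+ju}}{e_{\gamma'}}
 =\int_0^1e(js)\,\ip{e_\gamma}{e_{\gamma'}}_{L^2(\mu_s)}\,ds .
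\]
So the family $(e_{\gamma+ju})$ is orthonormal exactly when
$(e_\gamma)_{\gamma\in\Gamma}$ is orthonormal in $L^2(\mu_s)$ for almost every
$s$. In that case its closed span consists of the functions
$\sum_\gamma g_\gamma(u\cdot x)e_\gamma(x)$ with $g_\gamma\in L^2(\R/\Z)$. This
span is all of $L^2(\mu)$ exactly when the $e_\gamma$ span almost every
$L^2(\mu_s)$.

If the $e_\gamma$ form an orthonormal basis of $L^2(\mu_s)$, then $\mu_s$
consists of $|\Gamma|$ atoms. Parseval's identity for the indicator of an atom
shows that its mass is $1/|\Gamma|$. This is condition (ii). Conversely,
condition (ii) makes $(e_\gamma)$ an orthonormal basis of $L^2(\mu_s)$.
\end{proof}

\section{Extensions and limitations}\label{sec:extensions}

\paragraph{Tight frames for area measure.}
When the density is constant, neither orthogonality nor any global hypothesis
is needed.

\begin{theorem}\label{thm:tight}
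Let $S\subset\R^d$ be a smooth hypersurface with a point of nonzero Gaussian
curvature. There is no countable set $\Lambda\subset\R^d$ such that, for some
$A>0$,
\[
 \sum_{\lambda\in\Lambda}\left|\int_Sf\,\overline{e_\lambda}\,d\sigma\right|^2
 =A\int_S|f|^2\,d\sigma\qquad\text{for all }f\in C_c^\infty(S).
\]
\end{theorem}

\begin{proof}
Near the given point, write $S$ as a graph $z=\gamma(y)$, where $\gamma(0)=0$,
$\nabla\gamma(0)=0$, and $p=\nabla\gamma(y)$ is a diffeomorphism onto a
neighborhood of the ball $\{|p|\le2\delta\}$. Put
\[
 \mathcal E\varphi(t,\eta)=\int\varphi(y)\,e(-t\cdot y-\eta\gamma(y))\,dy .
\]
If $\Lambda$ exists, then for all test functions $\varphi$,
\begin{equation}\label{eq:tight}
 \sum_{\lambda\in\Lambda}|\mathcal E\varphi(\lambda)|^2
 =A\int\frac{|\varphi|^2}{\sqrt{1+|p|^2}}\,dy .
\end{equation}
Testing with $\varphi_0(Ry)$, where $\varphi_0\ge0$ has small support, gives
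\begin{equation}\label{eq:growth}
 \#\{\lambda\in\Lambda:|\lambda|\le R\}\le CR^k\qquad(R\ge1).
\end{equation}
Let $K=\{(t,\eta):|t|\le2\delta|\eta|\}$. If $\varphi=1$ wherever
$|p|\le2\delta$, stationary phase bounds $|\mathcal E\varphi(\lambda)|$ below by
a positive multiple of $|\lambda|^{-k/2}$ for large $\lambda\in K$. Hence, as in
\cite{illw},
\begin{equation}\label{eq:sparse}
 \sum_{\lambda\in\Lambda\cap K}(1+|\lambda|)^{-k}<\infty .
\end{equation}

Now let $\varphi$ be supported where $|p|<\delta$, let $b\in C_c^\infty(\R^k)$,
and put
\[
 I_R(\lambda)=\int|\mathcal E\varphi(t-\xi,\eta)|^2\,b(\xi/R)\,d\xi .
\]
Applying \eqref{eq:tight} to $\varphi(y)e(\xi\cdot y)$ gives
\begin{equation}\label{eq:averaged}
 R^{-k}\sum_{\lambda\in\Lambda}I_R(\lambda)
 =A\int b\,d\xi\int\frac{|\varphi|^2}{\sqrt{1+|p|^2}}\,dy .
\end{equation}
We split the sum into three parts.

For $\lambda\in K$, Plancherel's theorem and the bound
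$\mathcal E\varphi=O(|\eta|^{-k/2})$ give
$R^{-k}I_R(\lambda)=O(\min(R^{-k},|\lambda|^{-k}))$. By \eqref{eq:sparse} and
dominated convergence, these terms contribute $o(1)$.

For $\lambda\notin K$, we have $|t+\eta p|\ge|t|/2$ on $\supp\varphi$, and $|t|$
is comparable to $|\lambda|$. If also $|\lambda|\ge C_0R$ with $C_0$ large,
nonstationary phase gives $R^{-k}I_R(\lambda)=O(|\lambda|^{-k-1})$. By
\eqref{eq:growth}, these terms also contribute $o(1)$.

Finally, let $\check b(s)=\int b(\xi)e(\xi\cdot s)\,d\xi$. Expanding the square,
\[
 I_R(\lambda)=\iint\check b(s)\,\varphi\Bigl(y+\frac sR\Bigr)\overline{\varphi(y)}\,
 e\Bigl(-\frac{t\cdot s}R-\eta\Bigl[\gamma\Bigl(y+\frac sR\Bigr)-\gamma(y)\Bigr]\Bigr)
 \,ds\,dy .
\]
Uniformly for $|\lambda|\le C_0R$, this equals
$\int|\varphi|^2\,b((t+\eta p)/R)\,dy+o(1)$.

By \eqref{eq:growth}, the measures
$R^{-k}\sum_{\lambda\in\Lambda\setminus K}\delta_{\lambda/R}$ have a vague
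subsequential limit $\nu$. It is supported in $\{|t|\ge2\delta|\eta|\}$ and
gives mass $O(r^k)$ to the ball of radius $r$ about the origin. Passing to the
limit in \eqref{eq:averaged} and varying $\varphi$, we get
\[
 \int b(t+\eta p)\,d\nu(t,\eta)=\frac{A}{\sqrt{1+|p|^2}}\int b\,d\xi
 \qquad(|p|<\delta).
\]
Taking the Laplacian in $p$ at $p=0$ yields
\begin{equation}\label{eq:laplacian}
 \int\eta^2\,\Delta b(t)\,d\nu(t,\eta)=-kA\int b\,d\xi .
\end{equation}

Choose $b(t)=|t|^{-k}(\psi(t/L)-\psi(t))$, where $0\le\psi\le1$ is smooth, equals
$1$ on $\{|t|\le1\}$, and vanishes on $\{|t|\ge2\}$. For $2<|t|<L$ we have
$\Delta b=2k|t|^{-k-2}>0$. The annuli $1\le|t|\le2$ and $L\le|t|\le2L$ each
contribute $O(1)$ to the left side of \eqref{eq:laplacian}. That side is
therefore bounded below as $L\to\infty$, while the right side tends to
$-\infty$. This is a contradiction.
\end{proof}

\paragraph{The role of orthogonality.}
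Theorem~\ref{thm:main}(ii) is false for tight frames. On the arc $z=y^2/2$,
$|y|\le1/4$, the substitutions $s=y\pm y^2/2$ give
\[
 \sum_{\lambda\in\Z(1,1)\,\cup\,(\Z+\frac12)(1,-1)}|\mathcal E\varphi(\lambda)|^2
 =\int|\varphi|^2\Bigl(\frac1{1+y}+\frac1{1-y}\Bigr)dy .
\]
So the measure $(1-y^2)\,dy$ on this arc has a tight frame of exponentials. Its
normalization is not spectral, because Theorem~\ref{thm:main}(ii) would require
a density of the form $|\alpha+\beta y|$.

\paragraph{Several hyperplanes may be necessary.}
Let $\mu_0$ be the lift of $[0,1]^k$ to a paraboloid, and let $\mu$ be the
average of its translates by $(0,j/m)$, $0\le j<m$, where $m\ge2$. Then $\mu$
has the spectrum $\Z^k\times\{0,\dots,m-1\}$. Theorem~\ref{thm:main}(ii)
determines $v$ up to sign, so $v$ is vertical for every spectrum. The
exponentials must span the functions on almost every vertical fiber, which has
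$m$ points. Thus every spectrum meets at least $m$ horizontal hyperplanes.

\paragraph{Vanishing curvature.}
The curvature hypothesis cannot be omitted. The unit segment on the horizontal
axis has the spectrum $\{(j,j^2):j\in\Z\}$, which lies in no finite union of
lines. Normalized area measure on the part of a circular cone above a square
avoiding the apex is a lift of that square, and so is spectral. We do not
classify spectral measures on polyhedra, on other hypersurfaces of identically
zero Gaussian curvature, or in higher codimension. For lifts,
Theorem~\ref{thm:main}(iii) reduces the problem exactly to that of spectral sets
in one dimension less, about which it gives no new information.

\end{document}
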